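\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\os}{\circledast}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Sphere-like Hypersurfaces are Isoparametric]{A Short Proof that Sphere-like Hypersurfaces in Damek--Ricci Spaces are Isoparametric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Csik\'os and M.~Horv\'ath proved that a geodesic sphere of a Damek--Ricci space remains isoparametric when its center is moved out of the half-space model. We give a short, self-contained proof of their theorem. The defining function is written as $\|w\|^2/t$ for a horizontally conformal map $w$ into a Euclidean space, and both isoparametric identities then follow from the product rule. The same argument covers the limits of these hypersurfaces and the tubes of J.~C.~D\'iaz-Ramos and M.~Dom\'inguez-V\'azquez. The distance formula and the harmonicity of Damek--Ricci spaces are not used, but are recovered as corollaries.
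\end{abstract}

\maketitle

\section{Introduction}

Isoparametric hypersurfaces of a Riemannian manifold are those which have constant mean curvature together with all their sufficiently close parallels. In Euclidean and real hyperbolic spaces they were determined by B.~Segre \cite{Segre} and \'E.~Cartan \cite{Cartan}. The manifolds in which all small geodesic spheres are isoparametric are the locally harmonic ones. E.~Damek and F.~Ricci \cite{DR} found non-symmetric harmonic manifolds among the solvable extensions of the Heisenberg-type groups of A.~Kaplan \cite{Kaplan}. The standard reference on these spaces is the book of J.~Berndt, F.~Tricerri, and L.~Vanhecke \cite{BTV}.

Using Jacobi fields, J.~C.~D\'iaz-Ramos and M.~Dom\'inguez-V\'azquez \cite{DD} showed that the tubes about certain subgroups of a Damek--Ricci space are isoparametric. B.~Csik\'os and M.~Horv\'ath \cite{CH1} joined some of these tubes to the geodesic spheres by a family of sphere-like hypersurfaces. In the half-space model, the spheres about a point $x_0$ are the level sets of a rational function $D_{x_0}$, whose formula remains meaningful for $x_0$ outside the half-space. Their main theorem \cite[Theorem~6.1]{CH1} states that $D_{x_0}$ is isoparametric for every $x_0$.

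The proof in \cite{CH1} expands the Laplace operator in coordinates, applies it term by term to $D_{x_0}$, which has a quartic numerator, and collects the result by means of identities for the structure constants. A second computation deals with the gradient. The theorem is also a special case of the later classification \cite[Main Theorem~3.1]{CH2} by the same authors. That work starts from the same coordinate form of the Laplace operator, and turns the two isoparametric conditions into systems of differential equations for the coefficients of the numerator.

The aim of this paper is to prove the theorem without these computations. After a left translation, $D_{x_0}$ equals $\|w\|^2/t$, where
\[
w(V,Z,t)=\bigl(t+t_0+\tfrac14\|V\|^2,\;Z\bigr).
\]
The point is that the components of $w$ have \emph{pairwise orthogonal gradients of equal length}. Consequently, $\|w\|^2$ can be differentiated like the squared norm of a Euclidean space, and both isoparametric conditions come down to the constancy of one function, which is $-t_0$ by inspection. Apart from $1/t$, only the linear and quadratic components of $w$ are differentiated explicitly. No structure constants, mixed second derivatives, or trace identities occur.

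Several ingredients come from earlier work. The behavior of $D_{x_0}$ under left translations is recorded in \cite{CH1}. Normalizing by a left translation and passing to the numerator are both used in \cite{CH2}. The function $t+\frac14\|V\|^2$ is the last coordinate of the Siegel domain model, see \cite[Section~2]{DR}. The above property of $w$ is known as horizontal conformality, and the chain rule for such maps is a basic tool in the theory of harmonic morphisms, see P.~Baird and J.~C.~Wood \cite{BW}. Harmonic morphisms on Damek--Ricci spaces were constructed by S.~Gudmundsson and M.~Svensson \cite{GS}. Finally, the algebraic identity \eqref{eq:J} that makes $w$ horizontally conformal is the one behind Kaplan's fundamental solution of the sub-Laplacian \cite{Kaplan}.

Sections \ref{sec:iso} and \ref{sec:DR} fix the definitions and derive the standard formulae we need. The theorem is proved in Section \ref{sec:main}. The last two sections are supplements. Section \ref{sec:limit} treats the functions that arise when $x_0$ tends to infinity, and Section \ref{sec:tubes} identifies the sphere-like hypersurfaces as tubes and finds their mean curvature. We do not revisit the results of \cite{CH1} on normal geodesics, totally geodesic focal varieties, and homogeneity.

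\section{Isoparametric functions\label{sec:iso}}

\begin{definition}
Let $M$ be a Riemannian manifold. We call $F\in\mathcal C^\infty(M)$ isoparametric if
\[
\Delta F=a\circ F\qquad\text{and}\qquad \|\nabla F\|^2=b\circ F
\]
for some real functions $a$ and $b$ on $F(M)$, of class $\mathcal C^0$ and $\mathcal C^2$, respectively. A level set belonging to a critical value of $F$ is called a focal variety.
\end{definition}

By the second equation, neighboring regular level sets are parallel. With respect to the normal $\nabla F/\|\nabla F\|$, the shape operator of a regular level set $F^{-1}(c)$ has trace
\begin{equation}\label{eq:h}
h=-\dv\frac{\nabla F}{\sqrt{b\circ F}}=\frac{b'(c)-2a(c)}{2\sqrt{b(c)}}.
\end{equation}
As this depends only on $c$, the regular level sets are isoparametric hypersurfaces.

\section{Damek--Ricci spaces in the half-space model\label{sec:DR}}

Let $\mathfrak v$ and $\mathfrak z$ be Euclidean linear spaces of dimensions $n\geq0$ and $m\geq 0$, and put $Q=m+\frac n2$. Let $J_X$ be a skew-adjoint operator on $\mathfrak v$ that depends linearly on $X\in\mathfrak z$ and satisfies $\|J_XV\|=\|X\|\|V\|$. Thus,
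\begin{equation}\label{eq:J}
\langle J_XV,V\rangle=0\quad\text{and}\quad\|sV+J_XV\|^2=(s^2+\|X\|^2)\|V\|^2\qquad\forall\, s\in\mathbb R,\ X\in\mathfrak z,\ V\in\mathfrak v.
\end{equation}
For $U,V\in\mathfrak v$, define $[U,V]\in\mathfrak z$ by $\langle[U,V],X\rangle=\langle J_XU,V\rangle$. The Damek--Ricci space given by these data \cite[Section~1]{DR} is the half-space $S=\mathfrak v\times\mathfrak z\times\mathbb R_+$ with the group law
\begin{equation}\label{eq:product}
(V,Z,t)\cdot(V',Z',t')=\bigl(V+\sqrt t\,V',\;Z+tZ'+\tfrac12\sqrt t\,[V,V'],\;tt'\bigr)
\end{equation}
and the left-invariant metric that agrees with the Euclidean one at the identity $(0,0,1)$.

Choose orthonormal bases $E_1,\dots,E_n$ of $\mathfrak v$ and $F_1,\dots,F_m$ of $\mathfrak z$. Differentiating \eqref{eq:product} in the second factor gives the left-invariant orthonormal frame
\begin{equation}\label{eq:frame}
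\mathbf E_i=\sqrt t\,\bigl(\partial_{E_i}+\tfrac12\partial_{[V,E_i]}\bigr),\qquad \mathbf F_\alpha=t\,\partial_{F_\alpha},\qquad \mathbf A=t\,\partial_t,
\end{equation}
where $\partial_Y$ is the directional derivative along $Y$. The matrix of this frame is triangular with determinant $t^{Q+1}$, so the volume element is $t^{-Q-1}\,\mathrm dV\,\mathrm dZ\,\mathrm dt$. Hence $\dv\mathbf E_i=\dv\mathbf F_\alpha=0$ and $\dv\mathbf A=-Q$, that is,
\begin{equation}\label{eq:Laplace}
\Delta=\sum_{i=1}^n\mathbf E_i^2+\sum_{\alpha=1}^m\mathbf F_\alpha^2+\mathbf A^2-Q\mathbf A.
\end{equation}
In particular,
\begin{equation}\label{eq:t}
\nabla\frac1t=-\partial_t,\qquad \|\partial_t\|=\frac1t,\qquad \Delta\frac1t=\frac{Q+1}t.
\end{equation}

\section{Distance-like isoparametric functions\label{sec:main}}

We first apply the product rule to a quotient of the form $\|w\|^2/t$.

\begin{lemma}\label{lem:quotient}
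Let $w$ be a smooth map from $S$ to a $k$-dimensional Euclidean linear space $W$, and let $\lambda$ be a function on $S$. Suppose that for every $\xi\in W$, the component $f=\langle\xi,w\rangle$ satisfies
\begin{equation}\label{eq:conformal}
\|\nabla f\|^2=t\lambda\|\xi\|^2\qquad\text{and}\qquad\Delta f=(2-k)\,t\,\partial_tf.
\end{equation}
Then, with $F=\|w\|^2/t$ and $\kappa=\lambda-\langle w,\partial_tw\rangle$, we have
\begin{equation}\label{eq:kappa}
\|\nabla F\|^2=F^2+4\kappa F\qquad\text{and}\qquad\Delta F=(Q+1)F+2k\kappa.
\end{equation}
In particular, $F$ is isoparametric if $\kappa$ is constant.
\end{lemma}

\begin{proof}
Put $G=\|w\|^2$ and $\mu=\langle w,\partial_tw\rangle$, so that $\partial_tG=2\mu$. At a point $p$, the gradient of $G$ is twice that of the component with $\xi=w(p)$. Therefore $\|\nabla G\|^2=4t\lambda G$. Summing $\Delta(f^2)=2\|\nabla f\|^2+2f\Delta f$ as $\xi$ runs through an orthonormal basis of $W$, we get $\Delta G=2kt\lambda+2(2-k)t\mu$. Now \eqref{eq:t} yields
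\begin{align*}
\|\nabla F\|^2&=\Bigl\|\frac{\nabla G}t-G\,\partial_t\Bigr\|^2=4\lambda F-4\mu F+F^2,\\
\Delta F&=\frac{\Delta G}t-2\partial_tG+(Q+1)F=2k\lambda-2k\mu+(Q+1)F.\qedhere
\end{align*}
\end{proof}

\begin{theorem}[{\cite[Theorem~6.1]{CH1}}]\label{thm:main}
For every $x_0=(V_0,Z_0,t_0)\in\mathfrak v\times\mathfrak z\times\mathbb R$, the function
\[
D_{x_0}(V,Z,t)=\frac1t\left(\Bigl(t+t_0+\tfrac14\|V-V_0\|^2\Bigr)^2+\Bigl\|Z-Z_0+\tfrac12[V,V_0]\Bigr\|^2\right)
\]
is isoparametric on $S$. More precisely,
\[
\|\nabla D_{x_0}\|^2=D_{x_0}^2-4t_0D_{x_0}\qquad\text{and}\qquad\Delta D_{x_0}=\Bigl(m+\frac n2+1\Bigr)D_{x_0}-2(m+1)t_0.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:product}, $D_{x_0}$ is the composition of $D_{(0,0,t_0)}$ with the left translation by $(-V_0,-Z_0,1)$, which is an isometry. So we may assume $V_0=0$ and $Z_0=0$. Then $D_{x_0}=\|w\|^2/t$, where
\[
w=(\lambda+t_0,Z)\in\mathbb R\oplus\mathfrak z,\qquad\lambda=t+\tfrac14\|V\|^2.
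\]
For $\xi=(s,X)\in\mathbb R\oplus\mathfrak z$, the derivatives of the component $f=s(\lambda+t_0)+\langle X,Z\rangle$ along the frame \eqref{eq:frame} are
\[
\mathbf E_if=\tfrac12\sqrt t\,\langle sV+J_XV,E_i\rangle,\qquad\mathbf F_\alpha f=t\langle X,F_\alpha\rangle,\qquad\mathbf Af=ts.
\]
By \eqref{eq:J}, their squares add up to
\[
\|\nabla f\|^2=\bigl(\tfrac14t\|V\|^2+t^2\bigr)(s^2+\|X\|^2)=t\lambda\|\xi\|^2.
\]
Differentiating once more, we find $\mathbf E_i^2f=\frac12t\langle sE_i+J_XE_i,E_i\rangle=\frac12ts$, $\mathbf F_\alpha^2f=0$, and $\mathbf A^2f=ts$. By \eqref{eq:Laplace},
\[
\Delta f=\bigl(\tfrac n2+1-Q\bigr)ts=(1-m)\,t\,\partial_tf.
\]
Thus Lemma \ref{lem:quotient} applies with $k=m+1$. Since $\partial_tw=(1,0)$, we have $\kappa=\lambda-(\lambda+t_0)=-t_0$.
\end{proof}

\section{\texorpdfstring{Limits of the functions $D_{x_0}$}{Limits of the functions D(x0)}\label{sec:limit}}

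Besides level sets of the functions $D_{x_0}$, the prolonged families of spheres in \cite[Section~8]{CH1} contain limit members, for which $x_0$ lies at infinity. These are level sets of functions of the form
\[
D_{\os}(V,Z,t)=\frac1t\left(\bigl(\langle v,V-\bar V\rangle-\beta\bigr)^2+\bigl\|[v,V-\bar V]\bigr\|^2\right),
\]
where $v,\bar V\in\mathfrak v$ and $\beta\in\mathbb R$ are constants with $(v,\beta)\neq(0,0)$. They are covered by the same lemma.

\begin{proposition}\label{prop:limit}
The function $F=D_{\os}$ satisfies \eqref{eq:kappa} with $k=m+1$ and $\kappa=\|v\|^2$, hence it is isoparametric.
\end{proposition}

\begin{proof}
Take $w=(\langle v,V-\bar V\rangle-\beta,\,[v,V-\bar V])$. For $\xi=(s,X)$, the component $f=\langle sv+J_Xv,V-\bar V\rangle-s\beta$ is an affine function of $V$ alone. Therefore $\Delta f=0=\partial_tf$, and $\|\nabla f\|^2=t\|v\|^2\|\xi\|^2$ by \eqref{eq:J}. Lemma \ref{lem:quotient} applies with $\kappa=\lambda=\|v\|^2$.
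\end{proof}

\begin{rem}
Let $\mathfrak w$ be a proper linear subspace of $\mathfrak v$, and let $w$ be the component of $V$ orthogonal to $\mathfrak w$. For the same reason, \eqref{eq:conformal} holds with $\kappa=\lambda=1$. This gives the isoparametric hypersurfaces of \cite{DD} about the subgroup $\mathfrak w\times\mathfrak z\times\mathbb R_+$. The identities \eqref{eq:kappa} for this case are stated in \cite[Section~8]{CH1}.
\end{rem}

\section{Focal varieties and the mean curvature of the tubes\label{sec:tubes}}

We finish by reading off the geometry of the level sets, including the mean curvature formula of \cite[Theorem~12.1]{CH1}. Let $F=D_{x_0}$ and $\kappa=-t_0$, or let $F=D_{\os}$ and $\kappa=\|v\|^2$.

\begin{corollary}\label{cor:tubes}
Let $h$ be the trace of the shape operator of a regular level set of $F$, as in \eqref{eq:h}.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $\kappa<0$, then $F=4t_0\cosh^2(r/2)$, where $r$ is the distance from $x_0\in S$. On the sphere of radius $r$,
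\[
h=-\tfrac{m+n}2\coth(r/2)-\tfrac m2\tanh(r/2).
\]
\item If $\kappa=0$, then all level sets are regular, and $h=-(m+\frac n2)$.
\item If $\kappa>0$, then $\mathcal F=F^{-1}(0)$ is an $n$-dimensional submanifold, and $F=4\kappa\sinh^2(r/2)$, where $r$ is the distance from $\mathcal F$. On the tube of radius $r$ about $\mathcal F$,
\[
h=-\tfrac{m+n}2\tanh(r/2)-\tfrac m2\coth(r/2).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Equations \eqref{eq:h} and \eqref{eq:kappa} with $k=m+1$ give
\begin{equation}\label{eq:hF}
h=-\frac{QF+2m\kappa}{\sqrt{F^2+4\kappa F}}.
\end{equation}
If $\kappa=0$, then $\|\nabla F\|=F>0$, and (ii) follows. In case (i), we have $F\geq(t+t_0)^2/t\geq4t_0$, and $F=4t_0$ holds exactly at $x_0$. In case (iii), $\lambda=\kappa>0$ along $\mathcal F=w^{-1}(0)$, so $w$ is a submersion there by \eqref{eq:conformal}, and $\mathcal F$ has codimension $m+1$.

In cases (i) and (iii), we can therefore \emph{define} a continuous function $r\geq0$ by the stated formula for $F$, which in both cases reads $F+2\kappa=2|\kappa|\cosh r$. Substitution into \eqref{eq:hF} gives the stated values of $h$. It remains to see that $r$ is the distance from $r^{-1}(0)$. Where $r>0$, the function $r$ is smooth, and $\|\nabla F\|^2=4\kappa^2\sinh^2r$ shows that $\|\nabla r\|=1$. Hence any curve from a point $p$ to $r^{-1}(0)$ has length at least $r(p)$. On the other hand, $r$ decreases at unit rate along the integral curve of $-\nabla r$ starting at $p$. As $S$ is homogeneous, hence complete, this curve converges to a point of $r^{-1}(0)$ after length exactly $r(p)$. In particular, $r^{-1}(0)$ is not empty.
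\end{proof}

By results of Q.~M.~Wang \cite{Wang} and of J.~Ge and Z.~Tang \cite{GT}, the focal varieties of an isoparametric function on a complete connected Riemannian manifold are minimal submanifolds. As in \cite{CH1}, it follows that $\mathcal F$ is minimal.

\begin{rem}
Part (i) contains the distance formula of $S$ and the theorem of Damek and Ricci that $S$ is harmonic. Conversely, the distance formula and the volume density found in \cite{DR} imply the identities of Theorem \ref{thm:main} for $t_0>0$, and hence for all $t_0$, because both sides are polynomials in $t_0$. That route relies on the Cayley transform and on the description of the geodesics of $S$, whereas the proof in Section \ref{sec:main} needs only \eqref{eq:J} and the group law.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BW}
P.~Baird and J.~C.~Wood, \emph{Harmonic Morphisms Between Riemannian Manifolds}, London Math. Soc. Monogr. (N.S.) 29, Oxford University Press, 2003.

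\bibitem{BTV}
J.~Berndt, F.~Tricerri, and L.~Vanhecke, \emph{Generalized Heisenberg Groups and Damek--Ricci Harmonic Spaces}, Lecture Notes in Math. 1598, Springer, 1995.

\bibitem{Cartan}
\'E.~Cartan, Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante, \emph{Ann. Mat. Pura Appl.} 17 (1938), 177--191.

\bibitem{CH1}
B.~Csik\'os and M.~Horv\'ath, Sphere-like isoparametric hypersurfaces in Damek--Ricci spaces, \emph{J. Inst. Math. Jussieu}; cited with the numbering of arXiv:2401.00838.

\bibitem{CH2}
B.~Csik\'os and M.~Horv\'ath, Classification of certain rational isoparametric functions on Damek--Ricci spaces, arXiv:2505.10608.

\bibitem{DR}
E.~Damek and F.~Ricci, A class of nonsymmetric harmonic Riemannian spaces, \emph{Bull. Amer. Math. Soc. (N.S.)} 27 (1992), 139--142.

\bibitem{DD}
J.~C.~D\'iaz-Ramos and M.~Dom\'inguez-V\'azquez, Isoparametric hypersurfaces in Damek--Ricci spaces, \emph{Adv. Math.} 239 (2013), 1--17.

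\bibitem{GT}
J.~Ge and Z.~Tang, Geometry of isoparametric hypersurfaces in Riemannian manifolds, \emph{Asian J. Math.} 18 (2014), 117--125.

\bibitem{GS}
S.~Gudmundsson and M.~Svensson, Harmonic morphisms from solvable Lie groups, \emph{Math. Proc. Cambridge Philos. Soc.} 147 (2009), 389--408.

\bibitem{Kaplan}
A.~Kaplan, Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms, \emph{Trans. Amer. Math. Soc.} 258 (1980), 147--153.

\bibitem{Segre}
B.~Segre, Famiglie di ipersuperficie isoparametriche negli spazi euclidei ad un qualunque numero di dimensioni, \emph{Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur.} (6) 27 (1938), 203--207.

\bibitem{Wang}
Q.~M.~Wang, Isoparametric functions on Riemannian manifolds. I, \emph{Math. Ann.} 277 (1987), 639--646.

\end{thebibliography}
\end{document}
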